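# Classification of the fixed points of the O(N) Polchinski equation at large N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all fixed points of the renormalization group flow of the $O(N)$ model in the local potential approximation, for $8/3<d<4$ and $N$ large. Apart from two trivial solutions, there are exactly three if $3\le d<4$ and exactly two if $8/3<d<3$. One is the Wilson–Fisher fixed point. The others develop a cusp as $N\to\infty$. In dimension $3-\alpha/N$ the number of nontrivial fixed points takes the successive values $3,4,6,2$, with explicit thresholds in $\alpha$. We compute the number of unstable directions of each of them.

## 1. Introduction, limit profiles, main results

In Wilson's theory, critical behavior is described by fixed points of a renormalization group flow. The number of unstable directions of a fixed point is the number of parameters that must be tuned to reach it. For a field $\phi\in\mathbb R^N$ in dimension $d$, the local potential approximation of Polchinski's flow [Po] is
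$$\partial_tV=\Delta V-|\nabla V|^2-\tfrac{d-2}{2}\,\phi\cdot\nabla V+dV. \tag{1.1}$$
This is also the continuous version of Dyson's hierarchical renormalization group [Fe]. We study its $O(N)$-invariant stationary solutions defined on all of $\mathbb R^N$.

For $N=1$, non-Gaussian fixed points were constructed by Felder [Fe]; see also [Li]. For a discrete hierarchical model, Gawędzki and Kupiainen [GK] constructed the Wilson–Fisher fixed point at large $N$. The customary treatment of (1.1) at $N=\infty$ drops the second radial derivative [CT]. In a generic dimension it yields only the Wilson–Fisher solution besides the trivial ones. At $d=3$ it also yields the Bardeen–Moshe–Bander line [BMB].

Yabunaka and Delamotte [YD1, YD2] found further fixed points numerically, and explained them by a formal boundary layer that becomes a cusp at $N=\infty$. With Fleming [FDY, YFD], they related these to the Bardeen–Moshe–Bander line in dimension $3-\alpha/N$. Two questions are left open at the end of [YD2]:

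1. Which singular fixed points survive at finite $N$? An exhaustive classification is asked for.
2. Can a new fixed point have only one unstable direction?

We answer both for (1.1), when $8/3<d<4$ and $N$ is large. The limit profiles and their instability indices were predicted in the papers just cited. The relation $\alpha=36\tau-96\tau^2$ below was derived in [FDY] from an assumed expansion in $1/N$. Our contribution is to prove that these fixed points exist, that each is unique and has the predicted index, and that there are no others.

### 1.1. Normalization of the equation

Set
$$V=\frac N2\,w(x),\qquad x=\frac{(d-2)|\phi|^2}{2N},\qquad \varepsilon=\frac2N,\qquad \lambda=\frac d{d-2}\in(2,4),\qquad k=\lambda-1 .$$
The stationary equation becomes
$$\varepsilon xw''+(1-x)w'-xw'^2+\lambda w=0. \tag{1.2}$$
All solutions considered are smooth at $x=0$. Such a solution is determined by $w'(0)=-\lambda w(0)$, and depends continuously on this slope and on $\lambda$.

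A *fixed point* is a solution on $[0,\infty)$, with no growth condition. The *trivial* fixed points are the Gaussian one, $w=0$, and the high-temperature one,
$$h(x)=k(x-1/\lambda).$$
Throughout we write
$$u=w',\qquad S=x-1+2xu,\qquad D=(x-1)^2+4\lambda xw,$$
$$I(x)=x-1-\log x,\qquad m=e^{-I/\varepsilon}.$$

On invariant perturbations, the linearization of (1.1) is $(d-2)(L+\lambda)$, where $L\varphi=\varepsilon x\varphi''-S\varphi'$ acts in $L^2(x^{-1}me^{-2w/\varepsilon}dx)$. Let $0=\mu_0<\mu_1<\cdots$ be the eigenvalues of $-L$. The first corresponds to adding a constant to $V$ and is not counted. The *index* of $w$ is $\#\{j\ge1:\mu_j<\lambda\}$.

### 1.2. Limit profiles and the jump condition

For $\varepsilon=0$, equation (1.2) reads
$$xu^2+(x-1)u=\lambda w,\qquad\text{that is,}\qquad S^2=D. \tag{1.3}$$
Its roots are $u_\pm=(1-x\pm\sqrt D)/(2x)$. Smooth solutions with $S\ne0$ correspond to arcs of orbits of the planar system
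$$\dot x=S,\qquad \dot u=u(k-u), \tag{1.4}$$
with $w$ recovered from (1.3). This system has an unstable node $(1,0)$ and a saddle $(x_h,k)$, where $x_h=1/(1+2k)$.

The analytic invariant curve through the node with slope $(k-1)/2$ gives the *Wilson–Fisher profile* $\mathcal W$. When $\lambda=3$, the two orbits with $u\sim\tau(x-1)^2$ give a profile $\mathcal T_\tau$. It is defined on $[0,\infty)$ for
$$0<\tau<\tau_B:=\frac{32}{9\pi^2}.$$

Two arcs may also be joined by a downward jump from $u_+$ to $u_-$, with $w$ continuous. These are the Rankine–Hugoniot and entropy conditions for (1.3). They produce the profiles $h\wedge\mathcal W$, $h\wedge0$ and $h\wedge\mathcal T_\tau$, where $\wedge$ denotes the minimum. Each has one corner, called its *cusp*.

### 1.3. Statement of the main results

Put $\mathcal A(\tau)=36\tau-96\tau^2$ and $\alpha_B=\mathcal A(\tau_B)\approx0.51$. The maximum of $\mathcal A$ is $\mathcal A(3/16)=27/8$.

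**Theorem 1.1.** *Let $d_N\to d\in(8/3,4)$ and $N(3-d_N)\to\alpha\in[-\infty,\infty]$, with $\alpha\notin\{\alpha_B,27/8\}$. If $\alpha=0$, assume that $d_N=3$. Let $\mathcal P$ consist of*

- *$\mathcal W$ and $h\wedge\mathcal W$;*
- *$h\wedge0$, if $\alpha\le0$;*
- *$\mathcal T_\tau$ and $h\wedge\mathcal T_\tau$, for each root $\tau\in(0,\tau_B)$ of $\mathcal A(\tau)=\alpha$.*

*The following hold in dimension $d_N$ for all large $N$.*

*i) Existence: for each $P\in\mathcal P$ there is a nontrivial fixed point $w_N^P$, and $w_N^P\to P$ locally uniformly on $[0,\infty)$. All derivatives converge locally uniformly on $(0,\infty)$ away from the cusp.*

*ii) Uniqueness: there is no other nontrivial fixed point.*

*iii) Stability: the linearization at $w_N^P$ has trivial kernel. The index is $1$ for $\mathcal W$, $2$ for $h\wedge\mathcal W$ and $3$ for $h\wedge0$. For $\mathcal T_\tau$ it is $2$ if $\tau<3/16$ and $3$ if $\tau>3/16$. For $h\wedge\mathcal T_\tau$ it is one more than for $\mathcal T_\tau$.*

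The theorem gives the following counts.

| Regime | Nontrivial fixed points | Indices |
|---|---|---|
| $\alpha\le0$, including fixed $3\le d<4$ | 3 | 1, 2, 3 |
| $0<\alpha<\alpha_B$ | 4 | 1, 2, 2, 3 |
| $\alpha_B<\alpha<27/8$ | 6 | 1, 2, 2, 3, 3, 4 |
| $\alpha>27/8$, including fixed $8/3<d<3$ | 2 | 1, 2 |

In every case, only the Wilson–Fisher fixed point has index one.

**Remark 1.2.** The theorem concerns (1.1), not the untruncated flow. The restriction $d>8/3$ is essential to the proof. Below $8/3$, distinct fixed points are expected to share the limit $\mathcal W$ [YD3], and we do not treat that range.

### 1.4. Plan of the paper

Section 2 studies the planar system and proves a priori bounds. Section 3 identifies all limits of fixed points. Section 4 proves uniqueness and computes the indices. Section 5 constructs the fixed points by shooting. Two auxiliary results are proved in Section 6.

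We work with sequences $\varepsilon_n\to0$, $\lambda_n\to\lambda\in(2,4)$, and pass to subsequences freely. The index $n$ is usually omitted; in equations containing $\varepsilon$, the parameters are $\lambda_n$ and $k_n$. Constants in asymptotic estimates do not depend on $n$.

## 2. The associated ordinary differential equations

We use (1.2) and its derivatives in the forms
$$\varepsilon xu'=xu^2+(x-1)u-\lambda w=\frac{S^2-D}{4x}, \tag{2.1}$$
$$\varepsilon xu''=(S-\varepsilon)u'-u(k-u), \tag{2.2}$$
$$\varepsilon xw^{(j+2)}+(j\varepsilon-S)w^{(j+1)}+(\lambda-jS')w^{(j)}=P_j\qquad(j\ge3). \tag{2.3}$$
Here $P_j$ is a polynomial in $x,w'',\dots,w^{(j-1)}$, and $P_4=6xw'''^2+24w''w'''$.

### 2.1. The orbits of the planar system

The orbits of (1.4) with $0\ne u<k$ are
$$x=X(u)+C|u|^{1/k}(k-u)^{-2-1/k}, \tag{2.4}$$
where $X$ is the solution of $u(k-u)X'=(1+2u)X-1$ that is analytic at $0$. They all leave the node, and $C=0$ gives $\mathcal W$. For $p<k$, let $E_p$ be the solution of (1.3) given by the orbit through $(0,p)$.

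**Lemma 2.1.**

*(a) $\mathcal W$ is defined on $[0,\infty)$ and is positive for $x\ne1$. Moreover $p_W:=\mathcal W'(0)<0$.*

*(b) If $p_W<p<k$ and $p\ne0$, then $E_p$ is defined on $[0,1)$, where it has $S<0$ and the sign of $-p$. As $x\to1$, $E_p\to0$ and $E_p'\sim c(1-x)^k$ with $c\neq0$. If $p<p_W$, then $E_p>0>E_p'$ and $S<0$ on $[0,1]$.*

*(c) For small $\eta>0$ and $p_W-\eta<p<k$, the functions $h$ and $E_p$ cross exactly once in $(0,1)$, at a point $x_p>x_h$.*

*(d) If $\lambda=3$ and $0<p<2$, then $E_p=\mathcal T_{\tau(p)}$ on $[0,1)$, and $p\mapsto\tau(p)$ is a homeomorphism onto $(0,\tau_B)$. The value $\tau_B$ corresponds to the orbit that ends at the saddle.*

*Proof.* We have $S>0$ if $x>1$ and $u\ge0$, and $S<0$ if $0\le x<1$ and $u\le0$. For $0<u<k$, the condition $S<0$ is preserved backwards in time, because $\dot S=2xu(k-u)$ when $S=0$.

Hence the branches leaving the node with $x>1$, $u>0$ extend to $x=\infty$. The left branch of $\mathcal W$ reaches $x=0$, since $|u_-|\le\lambda w/(1-x)$ for $w>0$. This proves (a).

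The only negative zero of $X$ is $p_W$, because $X'>0$ at any such zero. Thus $C<0$ for $p_W<p<0$, and the orbit lies to the left of that of $\mathcal W$. For $p<p_W$ we have $C>0$, and the orbit crosses $x=1$ with $u<0$. For $0<p<k$ the backward orbit stays in $S<0$, so again $C<0$. Now (2.4) gives (b).

The function $h-E_p$ is increasing, negative at $0$ and positive at $1$. At its zero, $k=u_+$, so $(1+2k)x_p>1$. This proves (c).

For $k=2$, the orbit ending at the saddle is
$$x=u^{1/2}(2-u)^{-5/2}\int_u^2s^{-3/2}(2-s)^{3/2}\,ds .$$
Its constant is $C=2\Gamma(-\frac12)\Gamma(\frac52)=-3\pi$. The orbits with $0<u<2$ that reach $x=0$ are exactly those with $C<-3\pi$. Since $\tau=32/C^2$, (d) follows. ∎

### 2.2. Blow-up and a priori bounds

Define $x_\varepsilon>1$ by $(x_\varepsilon-1)^2=16\varepsilon x_\varepsilon$.

**Lemma 2.2.** *Suppose that at some point a solution satisfies either*

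*(a) $x\ge x_\varepsilon$, $u>0$ and $(x-1)u\ge2\lambda w$, or*

*(b) $u>k$ and $u'>0$.*

*Then $u$ increases from that point on and blows up at a finite $x$.*

*Proof.* While (a) holds, (2.1) gives $\varepsilon xu'\ge xu^2+(x-1)u/2$. Therefore
$$\big((x-1)u-2\lambda w\big)'\ge\Big(\frac{(x-1)^2}{2\varepsilon x}-7\Big)u>0 .$$
So (a) persists, and $\varepsilon u'\ge u^2$.

Condition (b) persists by (2.2). It gives $w\le C+xu$, and so $\varepsilon xu'\ge xu(u-k)-u-\lambda C$. This excludes global existence. ∎

**Proposition 2.3.** *A nontrivial fixed point satisfies $u<k$ and $2xu'\le k-u$ everywhere. On $[x_\varepsilon,\infty)$ it satisfies*
$$0<(x-1)u<2\lambda w,\qquad u'>0 .$$

*Proof. Step 1.* By uniqueness for (2.2), a solution other than $h$ that reaches $u\ge k$ satisfies Lemma 2.2(b) somewhere. Hence $u<k$.

*Step 2.* At a zero of $u$ in $[x_\varepsilon,\infty)$ we have $\varepsilon xu'=-\lambda w\ne0$, and Lemma 2.2(a) excludes $u'>0$. So if $u(x_0)\le0$ for some $x_0\ge x_\varepsilon$, then $u<0$ on $(x_0,\infty)$. We show that this is impossible, using
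$$\varepsilon(mu)'=m\,(u^2-\lambda w/x). \tag{2.5}$$

If $w$ stays positive, then $f=e^{-w/\varepsilon}<1$ satisfies $f'>0$ and $(mf')'>0$. Thus $f$ is unbounded, a contradiction.

If $w$ becomes negative, then $mu$ is eventually negative and increasing. Since $-\varepsilon(m/x)'\le m/x$, we get
$$-\varepsilon mu\ge\lambda|w|\int_x^\infty\frac{m(t)}t\,dt\ge\frac{\varepsilon\lambda|w|m}{x}.$$
Hence $w\le-cx^\lambda$ and $D/x^2\to-\infty$. But $f=m^{1/2}e^{-w/\varepsilon}$ is a positive solution of $4\varepsilon^2x^2f''=(D-2\varepsilon)f$, contrary to Sturm's theorem.

So $u>0$ on $[x_\varepsilon,\infty)$, and Lemma 2.2(a) gives $(x-1)u<2\lambda w$. Also $S>\varepsilon$ there. If $u'\le0$ at some point, (2.2) makes $u$ decreasing and concave afterwards, contradicting $u>0$.

*Step 3.* Let $\zeta=k-u-2xu'$ and $\omega=x^{-1/2}me^{-2w/\varepsilon}$. From (2.2),
$$\varepsilon x(\omega\zeta)'=-(x-1+\varepsilon/2)\,\omega\,(k-u).$$
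So $\omega\zeta$ starts from $0$, increases, and then decreases. If it became negative, $\zeta$ would tend to $-\infty$ exponentially. This is impossible, since $\zeta=2\sqrt x\,(\sqrt x(k-u))'$ and $u<k$. ∎

Together with (2.1), the proposition gives
$$xu^2+(x-1+\varepsilon/2)u\le\lambda w+\varepsilon k/2. \tag{2.6}$$

### 2.3. Solutions close to the high-temperature fixed point

Let $J(x)=\int_0^x(1+2k-1/t)_+\,dt$.

**Lemma 2.4.** *Suppose that $u(0)<k$ and that $u\ge k/2$ on $[0,a_n]$, where $a_n\to a$. Put $g=k-u$. Then $g$ is positive and increasing on this interval, and*
$$\limsup\ \varepsilon\log\frac{g(a_n)}{g(0)}\le J(a).$$
*If also $S\ge c>0$ on $[a-\delta,a_n]$, then the limit exists and equals $J(a)$. In that case $g$ and all its derivatives are exponentially small on compact subsets of $(0,a)$.*

*Proof.* The function $r=\varepsilon g'/g$ satisfies
$$\varepsilon xr'=r(S-\varepsilon-xr)+\varepsilon u,\qquad r(0)=\frac{\varepsilon u(0)}{1+\varepsilon}.$$
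Constant barriers give $c\varepsilon\le r\le C$.

Let $\beta>0$, and compare with a logistic equation on an interval away from $0$. If $S/x\le\beta$ there, then $r\le\beta+o(1)$ after a distance $O(\varepsilon|\log\varepsilon|)$. If $S/x\ge\beta$, then $r\ge\beta-o(1)$ after such a distance.

Since $S/x=1+2k-1/x-2g$, the upper bound follows by integration. Under the additional hypothesis $r\ge c$ near $a$, so $g$ is exponentially small on compact subsets of $[0,a)$. Hence $r\to J'$ on $(0,a)$. The derivatives of $g$ are estimated from $g'=rg/\varepsilon$ and (2.2). ∎

## 3. The limits of fixed points

**Proposition 3.1.** *Every sequence of nontrivial fixed points has a subsequence that converges locally uniformly, and in $C^\infty$ near $x=1$. One of the following holds.*

*(a) The limit is $E$ or $h\wedge E$, where $E=\mathcal W$, or $E=0$, or $\lambda=3$ and $E=\mathcal T_\tau$ with $0<\tau<\tau_B$. The convergence is locally smooth on $(0,\infty)$ away from the cusp.*

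*(b) $\lambda=3$, and the limit equals $\mathcal T_{\tau_B}$ near $x=1$.*

*Proof. Step 1. Compactness.* On $[x_\varepsilon,\infty)$ we have $0<u<k$ and
$$0<\lambda w<u(xu+x-1). \tag{3.1}$$
On $[0,2]$, (2.6) gives $|u|\le C(1+|w|)$. By Gronwall's lemma, $u$ is uniformly bounded and $|w|\le C(1+x)$. Moreover $u'\le C/x$.

So a subsequence converges locally uniformly to some $w_\infty$, whose derivative $u_\infty$ has one-sided limits and only downward jumps. If $x_n$ tends to a continuity point $x>0$ of $u_\infty$, then $u_n(x_n)\to u_\infty(x)$. Passing to the limit in distributions shows that (1.3) holds for both one-sided limits.

*Step 2. Structure of the limit.* In this step $S$ and $D$ refer to $w_\infty$. On a component of $\{D>0\}$ we have $S=\pm\sqrt D$. The sign changes at most once, from $+$ to $-$, and the solution is smooth elsewhere in the component.

At a zero of $D$, the function $u_\infty$ is continuous, and $D$ is differentiable with $D'=4xu_\infty(k-u_\infty)$. As $D\ge0$, this derivative vanishes. So zeros of $D$ occur only at the two equilibria of (1.4).

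Next, $S<0$ near $0$ and $S>0$ for $x>1$. An orbit in $\{u\le k\}$ that tends to the saddle as $t\to-\infty$ has $u\equiv k$. This leaves three possibilities:

1. $w_\infty=E_p$ on $[0,1)$ for some $p<k$;
2. $w_\infty=h$ on $[0,x_s]$ for some $x_s\in[x_h,1)$, and $S<0$ on $(x_s,1)$;
3. $w_\infty=h$ everywhere.

In the first two cases $D(1)=0$, so $u_\infty$ is continuous at $1$ and vanishes there.

In the last two cases $u_n(0)\to k$. By (2.2), $u_n$ decreases as long as it is positive. Since $u_n'(x_\varepsilon)>0$, it has a first zero in $(0,x_\varepsilon)$. At that zero (2.6) gives $w_n\ge-C\varepsilon$, so the zero stays away from $x=0$. This excludes case 3. In case 2 it shows that $u_n\to k$ uniformly on compact subsets of $[0,x_s)$.

*Step 3. Rescaled limits.* For $\sqrt\varepsilon\le\ell\to0$ set
$$x=1+\ell y,\qquad W=w/\ell^2,\qquad U=W_y,\qquad Q=W_{yy}=w'',\qquad \nu=\varepsilon/\ell^2 .$$
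Then
$$\nu xQ=xU^2+yU-\lambda W,\qquad Q\le C .$$
Suppose that $u(x_\varepsilon)\le C\ell$. By (3.1), $W$ is bounded at the point corresponding to $x_\varepsilon$. By (2.6), $|U|\le C(1+|y|+|W|)$. So $W$ has locally uniform limits.

Consider such a limit when $\nu\to0$, and put $\Sigma=y+2U$. As in Step 2, $\Sigma^2=y^2+4\lambda W$ can vanish only at $y=0$, and $\Sigma>0$ for $y>0$. If $\Sigma>0$ at some negative $y$, then $\Sigma>0$ everywhere to its left. This would give $W\le C-y^2/4$ and $\Sigma^2\to-\infty$. Therefore $\Sigma$ has the sign of $y$, and $U$ is continuous with $U(0)=0$.

It follows that $u(x_\varepsilon)=O(\sqrt\varepsilon)$. Otherwise the choice $\ell=u(x_\varepsilon)$ would give a limit with $U(0)=1$. Thus every scale $\sqrt\varepsilon\le\ell\to0$ is admissible.

On each half-line, a limit with $\nu\to0$ is a complete orbit of $\dot y=\Sigma$, $\dot U=kU$:
$$y=c_1e^t+\frac{2c_2}{k-1}e^{kt},\qquad U=c_2e^{kt}.$$
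Since $\dot y$ keeps the sign of $y$, neither $c_1$ nor $c_2$ has the opposite sign. So on each half-line
$$U=0,\qquad\text{or}\qquad U=\tfrac{k-1}2y,\qquad\text{or}\qquad U\sim c\,\mathrm{sgn}(y)|y|^k\ \text{ as }y\to0,\ \ c>0 .$$
Because $1<k<3$, *a limit that is smooth at $0$ has constant $Q$.* For $k=2$ this uses $U''(0^-)\le0\le U''(0^+)$.

For $\ell=\sqrt\varepsilon$ the convergence is locally smooth. By Lemma 6.2, $Q$ then tends to a constant $q\in\{0,(k-1)/2\}$.

*Step 4. Bounds at $x=1$.* Fix $\eta>0$ small, depending only on $\lambda$. Choose $\delta<\eta$ so that $u_\infty$ is continuous and $|u_\infty|<\eta$ on $[1-2\delta,1+2\delta]$. Let $\ell_n$ be the largest $\ell\le\delta$ such that $|w''-q|\le\eta$ for $|x-1|\le\ell$. By Step 3, $\ell_n/\sqrt\varepsilon\to\infty$.

Rescale by $\ell_n$. Whether or not $\ell_n\to0$, the coefficient $y+2xU$ stays away from zero near $y=\pm1$. By Lemma 6.1(a), all derivatives of $W$ are bounded there.

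On $[-1,1]$ we have $S'\ge1-C\eta$, and hence $\lambda-4S'\le-(4-\lambda)/2$. Apply the maximum principle to the rescaled form of (2.3) with $j=4$, and the Landau–Kolmogorov inequality to $Q-q$. In the supremum norm on $[-1,1]$,
$$\|W^{(4)}\|\le C_1+C\|W'''\|^2,\qquad \|W'''\|^2\le C\eta\big(\eta+\|W^{(4)}\|\big).$$
Here $C$ depends only on $\lambda$. For small $\eta$ this bounds $W^{(4)}$. The maximum principle for $j\ge5$ then bounds all higher derivatives.

If $\ell_n\to0$, we obtain a smooth limit with $Q(0)=q$ and $|Q-q|=\eta$ at $y=1$ or $y=-1$. This contradicts Step 3. So $\ell_n\ge c$, and $w_n$ converges smoothly near $1$.

*Step 5. Conclusion.* On each side of $1$, the limit is $0$ or is given by (2.4). Smoothness forces it to equal $\mathcal W$ or $0$ near $1$, or, when $k=2$, some $\mathcal T_\tau$. Here $\tau>0$ because $u_\infty\ge0$ on the right.

In case 1, Lemma 2.1(d) gives $\tau<\tau_B$. In case 2 with $x_s=x_h$, the orbit ends at the saddle, which gives (b). If $x_s>x_h$, then $w_\infty$ lies above the solution given by that orbit at $x_s$, and hence on $[x_s,1)$. So again $\tau<\tau_B$.

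Smooth convergence at the remaining points follows from Lemma 6.1(a), and from Lemma 2.4 at $x_h$. ∎

## 4. The linearized equation: uniqueness and index

We study
$$\varepsilon x\varphi''-B\varphi'+\mu\varphi=0,\qquad B=x-1+2xv. \tag{4.1}$$
An eigenfunction of $-L$ solves (4.1) with $v=u$. The difference $w-\tilde w$ of two fixed points solves it with $v=(u+\tilde u)/2$ and $\mu=\lambda_n$. In particular, $w$ itself solves it with $v=u/2$.

### 4.1. The limit spectrum

For the profiles of Proposition 3.1(a), $S$ vanishes at $1$, and also at $x_h$ if there is a cusp. Its slope $\sigma$ at these points is
$$\sigma(1)=k\ \text{ for }E=\mathcal W,\qquad \sigma(1)=1\ \text{ for }E=0,\mathcal T_\tau,\qquad \sigma(x_h)=1+2k. \tag{4.2}$$

**Lemma 4.1.** *In the situation of Proposition 3.1(a), the eigenvalues of $-L$ converge, with multiplicity, to the union of the sequences $\{j\sigma\}_{j\ge0}$, one for each zero of $S_\infty$.*

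*Proof.* We use the harmonic approximation, as in [Si]. In the variable $\rho=2\sqrt x$, the operator $-L$ is unitarily equivalent to $-\varepsilon\partial_\rho^2+\mathcal V$, where
$$\mathcal V=\frac{S^2}{4\varepsilon x}-\frac{S'}2+\frac S{2x}+\frac{3\varepsilon}{16x}=\frac{D-2\varepsilon+\frac34\varepsilon^2}{4\varepsilon x}.$$
Near each zero of $S_\infty$, the function $S_n$ has a simple zero, at $\rho=\rho_n$. Put $t=(\rho-\rho_n)/\sqrt\varepsilon$. By the first expression, the operator converges on $|t|\le R$ to $-\partial_t^2+\sigma^2t^2/4-\sigma/2$. On the line, this operator has eigenvalues $j\sigma$.

Outside these intervals $\mathcal V\ge cR^2-C$. Away from the zeros, and in particular at the cusp, this follows from the second expression. That expression also shows that $\mathcal V\to\infty$ at both ends. Dirichlet–Neumann bracketing, followed by $R\to\infty$, proves the claim. ∎

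**Lemma 4.2.** *Let $w_n,\tilde w_n$ be fixed points with the same limit, as in Proposition 3.1(a). We allow $\tilde w_n=0$ if the limit is $0$. Let $\varphi_n$ be a multiple of $w_n-\tilde w_n\not\equiv0$, or an eigenfunction for $w_n=\tilde w_n$. Suppose that $\mu_n\to\mu$ and $\max_{[0,2]}|\varphi_n|=1$. Then*
$$|\varphi_n|+\varepsilon|\varphi_n'|\le C(1+x)^K, \tag{4.3}$$
*and a subsequence converges locally smoothly on $(0,\infty)$, away from the cusp, to a nonzero limit. On each side of the cusp where this limit is nonzero, $\mu=j\sigma$ for an integer $j\ge0$, and the limit vanishes to order exactly $j$ at the zero of $S_\infty$.*

*Proof.* For $x\ge3/2$ we have $B\ge x/3$. The function $R=x\varphi'/\varphi$ satisfies
$$\varepsilon xR'=BR-\mu x+\varepsilon(R-R^2).$$
For large $K$, the interval $[-K,K]$ is invariant as $x$ decreases. So there is a solution with $|R|\le K$ on $[3/2,\infty)$. By reduction of order, every independent solution grows exponentially and lies outside the weighted space $L^2$. Hence $|x\varphi_n'|\le K|\varphi_n|$ there.

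Near $0$ we have $B\le-1/2$ and $\varphi'(0)=-\mu\varphi(0)$. The Riccati equation for $\varphi'/\varphi$ similarly gives $|\varphi_n'|\le K|\varphi_n|$. In between, the mean value theorem and Gronwall's lemma on intervals of length $\varepsilon$ give $|\varphi_n'|\le C/\varepsilon$. This proves (4.3). Lemma 6.1(b) gives the convergence.

Suppose that the limit is zero. Then $|\varphi_n|=1$ and $\varphi_n'=0$ at points $x_n$ tending to the cusp. In particular $S(x_n)=\tilde S(x_n)$. Near the cusp $D\ge c$, and
$$2\varepsilon xS'=S^2-D+2\varepsilon(S+1).$$
So $S'\le-c/\varepsilon$ wherever $|S|$ is small, and likewise for $\tilde S$.

If $S(x_n)\le0$, it follows that $B\le0$ on $[x_n,x_n+\delta]$ and $B\le-c$ on $[x_n+C\varepsilon,x_n+\delta]$. Therefore
$$\varphi_n'(x)=-\int_{x_n}^x\frac{\mu_n\varphi_n(t)}{\varepsilon t}\exp\Big(\int_t^x\frac{B(s)}{\varepsilon s}\,ds\Big)dt$$
is bounded on $[x_n,x_n+\delta]$. If $S(x_n)\ge0$, the same argument applies on the left. In both cases $|\varphi_n|\ge1/2$ on an interval of fixed length, a contradiction.

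The last assertion holds because the limit is a smooth solution of $S_\infty\varphi'=\mu\varphi$. ∎

### 4.2. The resonance in dimension three

When $\lambda=3$ we need the next order in $\varepsilon$. This is a turning point resonance of the kind studied in [AO].

Write $\xi=x-1$. In this subsection $f_j$ denotes the $j$-th Taylor coefficient of $f$ at $x=1$. A sequence $f$ is *of type $b$* if it converges in $C^\infty$ near $1$ and
$$f_0=-\varepsilon+o(\varepsilon),\qquad f_1=(40b-4)\varepsilon+o(\varepsilon),\qquad f_2\to1,\qquad f_3\to-8b .$$
For a small fixed $\delta>0$, put
$$[f]=\varepsilon^{-4}\int_{|x-1|>\delta}|f|\,(1+x^3)\,m\,\frac{dx}x .$$
If $|f|\le C\varepsilon^{-1}(1+x)^K$, then $[f]$ is exponentially small.

**Lemma 4.3.** *Let $\varphi$ solve (4.1) with $\mu\to3$, where $\varphi,\varphi',v$ have polynomial growth and $[\varphi]\to0$. Suppose that $\varphi$ and $v$ converge locally smoothly on $|\xi|<2\delta$, that $\varphi'\to\xi^2+O(\xi^3)$, and that*
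$$v_0=-b\varepsilon+o(\varepsilon),\qquad v_1=O(\varepsilon),\qquad v_2\to b .$$

*(a) The sequence $\varphi'$ is of type $b$.*

*(b) If $v\to0$ near $1$ and $v_1=o(\varepsilon)$, then $\mu-3=o(\varepsilon)+O([xv\varphi'])$.*

*(c) If $v=s\hat v$, where $s=s_n>0$ and $\hat v$ is of type $\hat b$ on $|\xi|<2\delta$, then*
$$\mu-3=\varepsilon s\big(72-192(b+\hat b)+o(1)\big)+O([xv\varphi']).$$

*Proof.* Put $a=\varphi'$ and $F=2xva$. Differentiating (4.1) gives
$$\varepsilon(j+1)\big((j+2)a_{j+2}+(j+1)a_{j+1}\big)+(\mu-j-1)a_j=(j+1)F_{j+1}.$$
We use this for three values of $j$.

- For $j=0$, $F_1=o(\varepsilon)$ gives $a_0=-\varepsilon+o(\varepsilon)$.
- For $j=3$, $F_4\to2b$ gives $a_3\to-8b$.
- For $j=1$, $F_2=-4b\varepsilon+o(\varepsilon)$ gives $a_1=(40b-4)\varepsilon+o(\varepsilon)$.

This proves (a).

Let $\gamma$ be the probability density proportional to $x^2m$, and put $\Lambda(f)=-\frac16\int_0^\infty f\gamma'''$. Since $(\varepsilon x\gamma)'=(1+3\varepsilon-x)\gamma$, integration by parts gives $\Lambda(\varepsilon x\varphi''-\xi\varphi')=-3\Lambda(\varphi)$. Hence
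$$(\mu-3)\Lambda(\varphi)=\Lambda(F). \tag{4.4}$$

The first four moments of $\xi$ under $\gamma$ are $3\varepsilon$, $\varepsilon+O(\varepsilon^2)$, $O(\varepsilon^2)$ and $O(\varepsilon^2)$. Also $|\gamma'''|\le C\varepsilon^{-4}(1+x^3)m/x$. Using a cutoff, we get for every $f$ bounded in $C^7$ on $|\xi|\le3\delta/2$
$$\Lambda(f)=f_3+\varepsilon(12f_4+10f_5)+O(\varepsilon^2)+O([f]).$$
Thus $\Lambda(\varphi)\to1/3$. In case (b) we have $F_3=o(\varepsilon)$ and $F_4,F_5\to0$, which gives the claim.

In case (c), put $G=\hat va$ and $\beta=b+\hat b$. Then
$$G_2=-2\varepsilon+o(\varepsilon),\qquad G_3=(48\beta-8)\varepsilon+o(\varepsilon),\qquad G_4\to1,\qquad G_5\to-8\beta .$$
Since $F=2s(1+\xi)G$,
$$\begin{aligned}\Lambda(F)&=2s\big(G_2+G_3+\varepsilon(22G_4+10G_5)+o(\varepsilon)\big)+O([F])\\&=2s\varepsilon\big(12-32\beta+o(1)\big)+O([F]).\end{aligned}$$
Now (4.4) proves (c). ∎

Suppose that $\lambda=3$ and that fixed points converge near $1$ to $\mathcal T_\tau$, where $\mathcal T_0=0$. Equation (2.2) and its derivative at $x=1$ read
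$$u_0(k-u_0-2u_1)=-\varepsilon(2u_2+u_1),$$
$$u_1(k-1-4u_0-2u_1)=-6\varepsilon u_3-4(\varepsilon-u_0)u_2 .$$
Hence $u_0=-\tau\varepsilon+o(\varepsilon)$ and $u_1=O(\varepsilon)$, with $u_1=o(\varepsilon)$ if $\tau=0$. This verifies the hypotheses on $v$ in every application below.

For $\tau>0$, take $\varphi=w/\tau$ and $v=u/2$. Part (a) shows that $u/\tau$ is of type $\tau/2$. Part (c), with $s=b=\hat b=\tau/2$, then gives
$$\frac{\lambda_n-3}{\varepsilon}\longrightarrow\mathcal A(\tau)\qquad(0<\tau\le\tau_B). \tag{4.5}$$
In Theorem 1.1, the left side equals $N(3-d_N)/(d_N-2)$ and tends to $\alpha$.

### 4.3. The singular Gaussian profile

Near $x=1$, a fixed point close to $h\wedge0$ may be exponentially small. The next lemma shows that it still dominates the tail of the boundary layer.

**Lemma 4.4.** *Suppose that $w_n\to h\wedge0$, and that either $\lambda_n=3$ for all $n$ or $\lambda_n\ge3+c\varepsilon$. Then $\lambda=3$, and there are $s_n>0$ such that, along a subsequence, $w/s\to\xi^3/3$ smoothly near $1$. Moreover, for every $K$,*
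$$\big[(1+x)^K(|w|+|u|)\big]=O(se^{-c/\varepsilon}). \tag{4.6}$$

*Proof.* The cusp is at $1/\lambda$. Put $I_0=I(1/\lambda)$. Choose $\delta$ small, with $\delta^2+I(1-2\delta)<I_0/8$, and let $A=\max_{|\xi|\le\delta}(|w|+|u|)$.

*Step 1. Upper bounds.* Proposition 2.3 gives $|w|+|u|\le CAx^8$ for $x\ge1$.

Fix $a>1/\lambda$ with $I(a)>\frac{15}{16}I_0$ and $a<1-2\delta$. On $[a,1-\delta]$ the drift $B=x-1+xu$ tends to $x-1$. So the Riccati equation $\varepsilon xr'=Br-\lambda-\varepsilon xr^2$ has a uniformly bounded solution there. The function $R=u-rw$ satisfies $\varepsilon xR'=(B-\varepsilon xr)R$. Integrate this forwards from $a$, and then integrate $w'=rw+R$ backwards from $1-\delta$. We obtain
$$|w|+|u|\le CA+\exp\Big(\frac{I(x)-\frac78I_0}{\varepsilon}\Big)\qquad\text{on }[a,1-\delta]. \tag{4.7}$$

*Step 2. A lower bound for $A$.* We claim that $A\ge e^{-3I_0/(4\varepsilon)}$ for large $n$. Suppose not. Consider Kummer's function
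$$M(x)=\sum_{j\ge0}c_j\frac{x^j}{\prod_{0\le i<j}(1+i\varepsilon)},\qquad c_j=(-1)^j\binom{\lambda_n}{j},$$
which solves $\varepsilon(mM')'=-\lambda mM/x$. By (2.5), for every $X>0$,
$$\varepsilon\,\big(m(uM-wM')\big)(X)=\int_0^Xu^2Mm\,dx. \tag{4.8}$$
Since $|c_j|\le Cj^{-3}$, we have $M\to(1-x)^\lambda$ uniformly on $[0,1]$, and $|M|\le Ce^{\delta^2/\varepsilon}$ on $[0,1+\delta]$.

Take $X=4$ if $\lambda_n=3$, in which case $M$ is a cubic with bounded coefficients. Otherwise take $X=1+\delta$. The integral over $[0,1-\delta]$ is at least $e^{-(I_0+o(1))/\varepsilon}$, because $u\to k$ to the left of the cusp. The remaining part is $O(A^2e^{\delta^2/\varepsilon})$, which is negligible. So the right side of (4.8) is at least $e^{-(I_0+o(1))/\varepsilon}$.

If $\lambda_n=3$, the left side is $O(e^{-I(4)/\varepsilon})$. This is a contradiction, since $I(4)>I(1/3)$.

If $\lambda_n\ge3+c\varepsilon$, then $c_j\ge c\,\varepsilon j^{-5}$ for all $j\ge4$. The term $j=\lfloor\delta/(2\varepsilon)\rfloor$ of $M(X)$ is therefore exponentially large. Hence $XM'(X)>KM(X)>0$ for every fixed $K$ and large $n$. As $0<\delta u(X)<2\lambda w(X)$, the left side of (4.8) is negative. This is again a contradiction.

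*Step 3. Conclusion.* By Steps 1 and 2, $w/A$ is bounded on $|\xi|\le2\delta$. By Lemma 6.1(b), it converges smoothly inside this interval to a nonzero solution of $\xi\varphi'=\lambda\varphi$. So $\lambda=3$ and the limit is a multiple of $\xi^3$. The multiple is positive, because $w>0$ on the right. Take $s$ to be the corresponding constant multiple of $A$.

Estimate (4.6) follows from Steps 1 and 2, together with $m/x\le Ce^{-I(a)/\varepsilon}$ on $(0,a]$. ∎

### 4.4. Uniqueness and computation of the index

**Proposition 4.5.** *Assume the hypotheses of Theorem 1.1. Every limit of nontrivial fixed points belongs to $\mathcal P$. Two sequences with the same limit coincide for large $N$, and they satisfy assertion iii).*

*Proof. Step 1. The admissible limits.* By (4.5), a limit with $\tau>0$ satisfies $\mathcal A(\tau)=\alpha$. In particular, case (b) of Proposition 3.1 does not occur.

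Suppose that the limit is $h\wedge0$ and $\alpha>0$. Lemma 4.4 and Lemma 4.3(b), applied to $w/s$, give $\lambda_n-3=o(\varepsilon)$. This is a contradiction.

Suppose that the limit is $0$. Lemma 4.2 with $\tilde w=0$ gives $\lambda=3$ and $w/s\to\xi^3/3$ for some $s_n>0$, where $w/s$ satisfies (4.3). Lemma 4.3(a) and (c) give $\lambda_n-3=\varepsilon s(36+o(1))$. Since $s\to0$, this means that $\alpha=0$ and $d_N\ne3$, which we have excluded.

*Step 2. Uniqueness.* Let $w_n\ne\tilde w_n$ have the same limit in $\mathcal P$. By Lemma 4.2, $\lambda$ is an integer multiple of one of the slopes in (4.2). Since $k<\lambda<2k$, this forces $\lambda=3$ and $\sigma=1$. So the profile equals some $\mathcal T_\tau$ near $1$, and we may normalize the difference so that $\varphi'\to\xi^2+O(\xi^3)$.

If $\tau>0$, Lemma 4.3(c) with $s=b=\tau$ and $\hat b=\tau/2$ gives
$$\frac{\mu_n-3}{\varepsilon}\longrightarrow72\tau-288\tau^2=\mathcal A(\tau)+\tau\mathcal A'(\tau). \tag{4.9}$$
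Here $\mu_n=\lambda_n$. So $\mathcal A'(\tau)=0$ and $\alpha=27/8$, which we have excluded.

If $\tau=0$, Lemma 4.3(b) gives
$$\mu_n-3=o(\varepsilon). \tag{4.10}$$
Hence $\alpha=0$ and $\lambda_n=3$. Lemma 4.4 now applies to both sequences, with amplitudes $s$ and $\tilde s$. By Lemma 4.3(a), $(u+\tilde u)/(s+\tilde s)$ is of type $0$. Lemma 4.3(c), with (4.3) and (4.6), yields
$$\mu_n-3=\varepsilon(s+\tilde s)(36+o(1))>0. \tag{4.11}$$
This contradicts $\mu_n=3$.

*Step 3. The index.* Lemma 4.1 and (4.2) determine the position of every eigenvalue relative to $\lambda_n$, with one exception. When $\lambda=3$ and $\sigma(1)=1$, exactly one eigenvalue $\mu_n$ tends to $3$. Formulas (4.9)–(4.11) apply to its eigenfunction, with $\tilde w=w$.

For $\tau>0$, the sign of $\mu_n-\lambda_n$ is that of $\mathcal A'(\tau)$. For $\tau=0$ it is positive, by (4.10) if $\alpha<0$ and by (4.11) if $\lambda_n=3$. Counting eigenvalues gives iii). ∎

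## 5. Construction of the fixed points

For a nontrivial solution, let $Z$ be the number of zeros of $w$ on its maximal interval. These zeros are simple.

If a solution is not global, (2.1) shows that $u$ is unbounded above. Then $u$ is eventually increasing by Lemma 2.2, and $w\to+\infty$ because $u'\le Cu^2$. So the solution enters the open set $\{u>k,\ u'>0,\ w>0\}$, from which it blows up with no further zero.

Consequently, for fixed $\varepsilon$, *the number $Z$ is constant along any path of data $(w'(0),\lambda)$ that contains no fixed point.*

For $p_W-\eta<p<k$ we consider two solutions, $w^0$ and $w^1$, with initial slopes
$$(w^0)'(0)=p,\qquad (w^1)'(0)=k-e^{-J(x_p)/\varepsilon}.$$
Both depend continuously on $(p,\lambda)$.

**Lemma 5.1.** *If $(p_n,\lambda_n)\to(p,\lambda)$, then $w^0\to E_p$ and $w^1\to h\wedge E_p$ locally uniformly on $[0,1)$, and in $C^1$ away from the cusp. If $p<p_W$, the convergence extends slightly beyond $x=1$.*

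*Proof.* For $w^0$, the function $e=u-u_-(x,w)$ satisfies $e(0)=0$ and
$$\varepsilon xe'=\tfrac12(S-\sqrt D)\,e+O(\varepsilon x).$$
Hence $e=O(\varepsilon)$ as long as $D$ stays away from zero. Gronwall's lemma gives the convergence.

For $w^1$, fix a small $\theta>0$. Let $a_n\to a$ be the first point where $u=k-\theta$, with $a_n=2$ if there is none in $[0,2]$. In the notation of Lemma 2.4,
$$\varepsilon\log\frac{g(a_n)}{g(0)}\le J(x_p)+o(1),$$
with equality if $a_n<2$. The first part of that lemma gives $a\ge x_p$. So $S\ge c$ near $a$, and the second part gives $a=x_p$ and $w^1\to h$ on $[0,x_p]$.

The value $u(a_n)=k-\theta$ lies strictly between the roots in $\varepsilon u'=(u-u_+)(u-u_-)$, so it is in the basin of the attracting root $u_-$. By Tikhonov's theorem [Ti], the solution then converges to the solution of $w'=u_-(x,w)$ through $(x_p,h(x_p))$, as long as that root remains simple. This solution is $E_p$. ∎

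**Lemma 5.2.** *Let $i\in\{0,1\}$, fix $p$, and let $\lambda_n\to\lambda$. For large $n$:*

*(a) $Z(w^i)=2+i$ if $p<p_W$;*

*(b) $Z(w^i)\ge3+i$ if $p_W<p<0$;*

*(c) for $0<p<k$, $Z(w^i)=3$ if $\lambda<3$, and $Z(w^i)\ge4$ if $\lambda>3$.*

*Proof.* By Lemma 5.1, on $[0,1-\delta]$ there are $i$ zeros if $p<0$, and none if $p>0$.

In case (a) there is no further zero up to $x=1+\delta$, where $w>0>u$. By Proposition 2.3 the solution blows up. Since $u$ cannot return to zero while $w>0$, the function $w$ crosses zero downwards and then upwards. By Lemma 2.2(a), the second crossing is the last.

In the other cases put $t=1-x$ and $R=-tu/w$. Then
$$\frac{\varepsilon x}{t}R'=\lambda-\Big(1-\frac{xu}t\Big)R+\frac{\varepsilon x}{t^2}(R^2-R).$$
Fix $0<\theta<\lambda-2$. By Lemma 2.1(b), if $\delta$ is small, then at $t=\delta$ we have $|R-\lambda|<\theta$ and $|w|/t^2$ is small.

The inequality $|R-\lambda|\le\theta$ persists as long as $|u|/t$ is small and $t\ge K\sqrt\varepsilon$, with $K$ large. In turn, it implies
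$$\frac{|u|}t=\frac{R|w|}{t^2}\le C\delta^{\lambda-2}(t/\delta)^{\lambda-2-\theta}.$$
So both bounds hold down to $t=K\sqrt\varepsilon$, where $w=o(\varepsilon)$.

It follows that $w(1+\sqrt\varepsilon y)/w(1-K\sqrt\varepsilon)$ converges in $C^1_{\rm loc}(\mathbb R)$ to a solution of
$$H''-yH'+\lambda H=0$$
with polynomial growth at $-\infty$. Thus $H$ is a multiple of $e^{y^2/4}\mathsf D_\lambda(-y)$, where $\mathsf D_\lambda$ is the parabolic cylinder function. It has exactly $\lceil\lambda\rceil$ real zeros, and $yH'/H\to\infty$ as $y\to\infty$ when $\lambda$ is not an integer [Er, Ch. VIII].

This gives the lower bounds. If $p>0$ and $\lambda<3$, then $w$ is positive after its three zeros, and Lemma 2.2(a) applies at a large fixed $y$. So there is no further zero. ∎

*Proof of Theorem 1.1.* By Propositions 3.1 and 4.5, it remains to produce fixed points converging to each element of $\mathcal P$.

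*Step 1. The profiles $\mathcal W$ and $h\wedge\mathcal W$.* Fix $i$, keep $\lambda=\lambda_N$, and let $p$ cross a small interval around $p_W$. By Lemma 5.2(a) and (b), this path contains a fixed point. By Lemma 5.1 and Proposition 3.1, its limit is $\mathcal W$ if $i=0$ and $h\wedge\mathcal W$ if $i=1$.

*Step 2. The profile $h\wedge0$.* Let $\alpha\le0$, so that $\lambda_N\le3$. Take $i=1$, a small $p_1>0$, and the polygonal path
$$(p_1,5/2)\to(p_1,\lambda_N)\to(-p_1,\lambda_N).$$
We have $Z=3$ at the start and $Z\ge4$ at the end. So the path contains a fixed point, with parameters $(p_N,\lambda_N')$.

By Proposition 3.1, $p_N$ has no negative limit point. A positive limit point would force $\lambda_N'\to3$, and (4.5) would give $(\lambda_N'-3)/\varepsilon\to\mathcal A(\tau)>0$. This contradicts $\lambda_N'\le3$. Hence $p_N\to0$. Therefore $\lambda_N'=\lambda_N$ for large $N$, and the limit is $h\wedge0$.

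*Step 3. The profiles $\mathcal T_\tau$ and $h\wedge\mathcal T_\tau$.* The root $\tau$ of $\mathcal A=\alpha$ is simple. Choose $\tau_1,\tau_2$ close to it with $\mathcal A(\tau_1)<\alpha<\mathcal A(\tau_2)$, and let $p_1,p_2$ be the corresponding slopes from Lemma 2.1(d). For either value of $i$ and a small $\theta>0$, take the path
$$(p_2,3-\theta)\to(p_2,\lambda_N)\to(p_1,\lambda_N)\to(p_1,3+\theta).$$
By Lemma 5.2(c), it contains a fixed point, with parameters $(p_N,\lambda_N')$.

If these lay on the first segment along a subsequence, Proposition 3.1 and (4.5) would give $(\lambda_N'-3)/\varepsilon\to\mathcal A(\tau_2)>\alpha$. This contradicts $\lambda_N'\le\lambda_N$. The last segment is excluded in the same way.

So $\lambda_N'=\lambda_N$ for large $N$. By (4.5), the limit is $\mathcal T_\tau$ if $i=0$ and $h\wedge\mathcal T_\tau$ if $i=1$. ∎

## 6. Appendix: derivative bounds and a Liouville theorem

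**Lemma 6.1.** *Consider a compact interval on which $x$ stays in a compact subset of $(0,\infty)$.*

*(a) Let $\nu xW''=xW'^2+yW'-\lambda W$, where $x=1+\ell y$, $\ell\le1$ and $\nu\to0$. If $W$ is bounded in $C^1$ and $|y+2xW'|\ge c$, then all derivatives of $W$ are locally bounded in the interior.*

*(b) Let $\varphi$ be a bounded sequence of solutions of (4.1), with $\mu$ bounded. Suppose that $B$ converges in $C^\infty$, and that the limit has positive slope at each of its zeros. Then all derivatives of $\varphi$ are locally bounded in the interior.*

*Proof.* Suppose that $\nu f'=\beta f+g$, where $|\beta|\ge c$, $g$ is bounded, and $f$ has a bounded primitive. By the mean value theorem, $f$ is bounded at some point near each end of the interval. At an extremum between these points, $|f|\le|g|/c$. So $f$ is locally bounded.

Applied to successive derivatives, this proves (a). It also proves (b) away from the zeros of the limit of $B$.

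On a small interval around such a zero, choose $j$ with $jB'\ge\mu+1$. Differentiate (4.1) $j$ times. The coefficient of $\varphi^{(j)}$ is $\mu-jB'\le-1$, and the boundary values of $\varphi^{(j)}$ are bounded. The maximum principle gives $\|\varphi^{(j)}\|_\infty\le C+C\|\varphi\|_{C^{j-1}}$. Interpolation concludes the proof. ∎

**Lemma 6.2.** *Let $2<\lambda<4$, and let $W$ solve $W''=W'^2+yW'-\lambda W$ on $\mathbb R$, with $W''$ bounded above. Then $W''\equiv0$ or $W''\equiv(\lambda-2)/2$.*

*Proof.* Put $a=\lambda-2$, $U=W'$, $Q=W''$ and $\Sigma=y+2U$. Then
$$Q'=\Sigma Q-kU,\qquad Q''=\Sigma Q'-Q(a-2Q).$$
It suffices to show that $Q$ is constant. Suppose not. By uniqueness, every critical point of $Q$ is then nondegenerate. We use the symmetry $y\mapsto-y$ freely.

*Step 1. We have $Q<a/2$.* Otherwise, after reflection, $Q>a/2$ and $Q'>0$ at some point. Both inequalities persist to the right. Then $\Sigma\to\infty$ and eventually $Q''>0$, so $Q$ is unbounded above.

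*Step 2. The function $Q$ has a local minimum.* Otherwise, after reflection, $Q'<0$ on a right half-line. The limit of $Q$ cannot be $-\infty$, since then $Q'=\Sigma Q-kU$ would become positive.

If the limit $q$ is finite, dividing the equation by $y^2$ gives $q(q-a/2)=0$, so $q=0$. Then $Q>0$ and $\Sigma\to\infty$, and eventually $Q''<0$. This is impossible for a positive decreasing function.

*Step 3. Conclusion.* We pass to the variable $z=y-2U/a$, which is the Legendre variable of [Mo]. Put $\psi=z'=1-2Q/a>0$. Then
$$\psi'=\Sigma\psi-z,\qquad\Sigma=ky-az .$$
After reflection, the local minimum of $Q$ occurs at some $z_0\ge0$.

Regard $\psi$ as a function of $z$. Set $Y=-\psi_z$, $G=Y_z$ and $K=zG-Y$. Direct differentiation gives
$$G=a\Big(1-\frac1\psi\Big)+\frac{zY}{\psi^2},\qquad G_z=\frac{K+(2-a)Y}{\psi^2}+\frac{2zY^2}{\psi^3},\qquad K_z=zG_z .$$
At $z_0$ we have $Y=0$, $G>0$ and $K\ge0$. Since $a<2$, we get $K_z\ge zK/\psi^2$ as long as $Y\ge0$. Hence $K\ge0$, $G$ is nondecreasing, and $Y>0$ for all $z>z_0$.

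Thus $\psi$ decreases, with $\psi_{zz}\le-G(z_0)<0$. Because $\psi>0$, the variable $z$ tends to a finite limit $z_1>0$ as $y\to\infty$. So $\psi=z'$ is decreasing and integrable in $y$, which gives $y\psi\to0$. Then $\psi'=\Sigma\psi-z\to-z_1<0$, contradicting $\psi>0$. ∎
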